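\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[Scale-critical blowup in indirect chemotaxis]{A scale-critical criterion for finite-time blowup in a fully parabolic chemotaxis model with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44; 35B50; 35K51; 92C17}
\keywords{chemotaxis; indirect signal production; finite-time blowup; Morrey norm}

\begin{abstract}
We study radial solutions of the Neumann problem for
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-v+w,\qquad w_t=\Delta w-w+u
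\]
in a ball of $\mathbb R^n$, $n\ge4$. Mao, Liu and Li showed that very negative initial energy leads to finite-time blowup. We prove that concentration of the cells is enough, whatever the energy and even if no signal is present initially: the solution blows up once $\int_{B_r}u_0\ge\Lambda r^{n-4}$ for a single small radius $r$, where $\Lambda$ depends only on $n$. This condition is optimal up to the value of $\Lambda$. For $n\ge5$ we also obtain the energy criterion with a threshold independent of the initial signals, and density of blowup data in $L^q$ for the optimal range $q<n/4$. The main tool is a maximum principle coupling the cumulative mass with the two signals.
\end{abstract}

\maketitle

\section{Introduction}

We consider the chemotaxis system
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+w,&x\in\Omega,\ t>0,\\
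w_t=\Delta w-w+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0),&x\in\Omega,
\end{cases}
\end{equation}
in $\Omega=B_R\subset\mathbb R^n$, with data such that
\begin{equation}\label{data}
\begin{cases}
u_0\in C^0(\overline\Omega)\text{ and }v_0,w_0\in C^2(\overline\Omega)\text{ are nonnegative and radial},\\
m:=\int_\Omega u_0>0,\qquad\partial_\nu v_0=\partial_\nu w_0=0\text{ on }\partial\Omega.
\end{cases}
\end{equation}
The cells $u$ follow an attractant $v$ which they produce only through an intermediate $w$. The maximal existence time is denoted by $\Tm$.

\subsection*{Finite-time blowup \& Lyapunov functional}
Fujie and Senba \cite{FS17,FS19} found the Lyapunov functional
\[
\mathcal F(u,v,w)=\int_\Omega u\ln u-\int_\Omega uv+\frac12\int_\Omega|\Delta v-v+w|^2+\frac12\int_\Omega|\Delta v-v|^2,
\]
proved boundedness for $n\le3$, and identified the critical mass $64\pi^2$ for $n=4$. Extending the method of Winkler \cite{W13} for the Keller--Segel system, Mao, Liu and Li \cite[Theorem~1.1]{MLL} proved the following for $n\ge5$. If $m<\tilde m$ and $\|v_0\|_{W^{2,2}}+\|w_0\|_{W^{1,2}}<A$, then
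\begin{equation}\label{old}
\mathcal F(u_0,v_0,w_0)<-K(\tilde m,A)\quad\text{implies}\quad\Tm\le T(\tilde m,A).
\end{equation}
They produced such data by perturbing all three components, with $u_0$ perturbed slightly in $L^q$, $q<2n/(n+4)$. Recently they obtained a criterion of the same type for $n=4$, and with it blowup at every mass above $64\pi^2$ \cite{MLL26}. For the Keller--Segel system, energy thresholds given by steady states are due to Mizoguchi \cite{Miz} and to Lin and Zhang \cite{LZ}.

Since $\mathcal F\ge-\int_\Omega uv-|\Omega|/e$, a criterion like \eqref{old} needs the initial signal to be large already where the cells are. It gives no information when $v_0=w_0=0$, however concentrated $u_0$ is.

\subsection*{Concentration criteria}
More is known when the equation for $v$ is elliptic. The cumulative masses, introduced by J\"ager and Luckhaus \cite{JL}, then satisfy a closed problem with a comparison principle. For the parabolic-elliptic Keller--Segel system, Biler, Karch and Zienkiewicz \cite{BKZ} showed that radial solutions blow up when $\sup_rr^{2-n}\int_{B_r}u_0$ is large, and they are global when it is small \cite{BKP}. For versions of \eqref{sys} with elliptic $v$, comparison arguments were developed by Tao and Winkler \cite{TW} and by Mao, Liu and Li \cite{MLL25}, and Soga \cite{Soga} obtained thresholds in critical Morrey norms. In \eqref{sys} the gradient $v_r$ is not determined by a cumulative mass, and these arguments do not apply.

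\subsection*{Main ideas and results}
Without the degradation terms, the equations are invariant under $(u,v,w)\mapsto(\ell^4u,v,\ell^2w)(\ell x,\ell^2t)$. The corresponding invariant measure of concentration is $r^{4-n}\int_{B_r}u_0$. Our main result is that largeness of this quantity forces blowup in the fully parabolic system.

\begin{theorem}\label{thm1}
Let $n\ge4$ and $\gamma=2/((n-3)(2n-7))$. There is $\Lambda>0$, depending only on $n$, with the following property. For all $R,\tilde m,A>0$ there are $r_*\in(0,R)$ and $C_*>0$ such that if the data satisfy \eqref{data}, $m\le\tilde m$, $\partial_rv_0\le A$, $\partial_rw_0\le A$, and
\begin{equation}\label{crit}
\int_{B_{r_0}}u_0\ge\Lambda r_0^{n-4}\quad\text{for some }r_0\in(0,r_*],
\end{equation}
then $\Tm\le C_*r_0^\gamma$.
\end{theorem}

All radially nonincreasing signals, of any size, are admitted with the same $r_*$. The energy may be arbitrarily large and positive. The same method removes the Sobolev bounds from \eqref{old} and makes the lifespan arbitrarily short.

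\begin{theorem}\label{thm2}
Let $n\ge5$ and $R,\tilde m>0$, and consider data satisfying \eqref{data} and $m\le\tilde m$.
\begin{enumerate}
\item[(i)] There is $K=K(n,R,\tilde m)$ such that $\mathcal F(u_0,v_0,w_0)<-K$ implies $\Tm<\infty$.
\item[(ii)] For all $A,T>0$ there is $K=K(n,R,\tilde m,A,T)$ such that $\int_\Omega(v_0+w_0)\le A$ and $\mathcal F(u_0,v_0,w_0)<-K$ imply $\Tm\le T$.
\end{enumerate}
\end{theorem}

The last result shows that \eqref{crit} is optimal up to the constant, and determines the Lebesgue topologies in which blowup data are dense.

\begin{theorem}\label{thm3}
Let $R>0$ and assume \eqref{data}.
\begin{enumerate}
\item[(i)] For $n\ge4$ there is $\lambda_*=\lambda_*(n,R)>0$ such that the solution is global and bounded whenever $v_0,w_0$ are constant and $\int_{B_r}u_0\le\lambda_*r^{n-4}$ for all $r\in(0,R]$.
\item[(ii)] For $n\ge5$ there are $u_\eta$ of mass $m$ such that $(u_\eta,v_0,w_0)$ satisfies \eqref{data} and, as $\eta\searrow0$,
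\[
u_\eta\to u_0\ \text{ in }L^q(\Omega)\text{ for all }q\in[1,n/4),\qquad\Tm(u_\eta,v_0,w_0)\to0.
\]
In general this is false for $q=n/4$.
\end{enumerate}
\end{theorem}

Let $M(r,t)=\int_{B_r}u(\cdot,t)$, and let $V,W$ be the parts of $v,w$ produced by the cells after time $0$. The proofs rest on propagating an inequality
\begin{equation}\label{idea}
V+\ln(1+\vartheta(t)W)-2\ln\Big(1-\frac M{\alpha(t)}\Big)\ge p(t)\qquad\text{wherever }M<\alpha(t).
\end{equation}
It says that the innermost cells, of mass about $\alpha$, are confined to a central region where the signal is at least about $p$. The coercive term $|\nabla v|^2$ appears as in the classical substitution $u\mapsto ue^{-v/2}$ for Fokker--Planck equations, and the term $\ln(1+\vartheta W)$ compensates a singular drift at the origin. The level $p$ may then rise at a rate close to $W$. Indirect production gives $W\ge V/t$, and a superlinear bound once $V$ is large, so $p$ can be driven to infinity in finite time.

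\begin{remark}
The range $n\ge4$ is optimal by \cite{FS17}. We do not remove radial symmetry, and we do not determine the best $\Lambda$ or claim that $\gamma$ is optimal. In particular, for $n=4$ Theorem~\ref{thm1} complements the sharp mass result of \cite{MLL26} but does not contain it.
\end{remark}

Section~\ref{s2} collects kernel estimates, and Section~\ref{s3} establishes \eqref{idea}. The three theorems are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}.

\section{Preliminaries. Heat kernel and signal estimates}\label{s2}

We use the following facts from \cite[Section~4 and Proposition~6.1]{FS17}; see also \cite[Section~2]{MLL}.

\begin{proposition}
Under \eqref{data}, problem \eqref{sys} has a unique maximal classical solution in $C^0(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm))$. It is nonnegative and radial, $\int_\Omega u=m$, and $\mathcal F$ is nonincreasing on $[0,\Tm)$. If $\Tm<\infty$, then $u$ is unbounded.
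\end{proposition}

From now on $n\ge4$, we use radial notation freely, and $\omega=|\partial B_1|$. Unless stated otherwise, $c,C>0$ depend only on $n$. We put $M(r,t)=m$ for $r\ge R$. For $0<r<R$,
\begin{equation}\label{M}
M_r=\omega r^{n-1}u,\qquad M_t=M_{rr}-\Big(\frac{n-1}r+v_r\Big)M_r.
\end{equation}
Let $S_\sigma=e^{\sigma(\Delta-1)}$ be the Neumann semigroup, and set
\[
W(t)=\int_0^tS_\sigma u(t-\sigma)\dd\sigma,\qquad V(t)=\int_0^t\sigma S_\sigma u(t-\sigma)\dd\sigma.
\]
Then $w=S_tw_0+W$ and $v=S_t(v_0+tw_0)+V$. For $t>0$ we have
\begin{equation}\label{VW}
W_t=\Delta W-W+u,\qquad V_t=\Delta V-V+W,\qquad0<V\le tW,
\end{equation}
and
\[
v_r=V_r+b,\qquad b:=\partial_rS_t(v_0+tw_0).
\]
The radial derivative $\varphi$ of a radial Neumann heat flow solves $\varphi_t=\Delta\varphi-(n-1)r^{-2}\varphi$ and vanishes at $r=0$ and $r=R$. By the maximum principle,
\begin{equation}\label{b}
\partial_rv_0\le A\ \text{ and }\ \partial_rw_0\le A\quad\text{imply}\quad b\le(1+t)e^{-t}A\le A.
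\end{equation}

Since $\Omega$ is convex, its Neumann heat kernel $G_\sigma(x,y)$ satisfies the estimates of Li and Yau \cite{LY}:
\begin{gather}
c\sigma^{-n/2}e^{-C|x-y|^2/\sigma}\le G_\sigma(x,y)\le C\sigma^{-n/2}e^{-c|x-y|^2/\sigma}\quad\text{for }0<\sigma\le R^2,\label{gauss}\\
\partial_\sigma G_\sigma=\Delta_xG_\sigma\ge-\frac n{2\sigma}G_\sigma\quad\text{for }\sigma>0.\label{liyau}
\end{gather}
By scaling, the constants do not depend on $R$. For $|x|=\rho$, let $k_\sigma(\rho,\ell)$ be the mean of $e^{-\sigma}G_\sigma(x,\cdot)$ over $\partial B_\ell$. Thus $S_\sigma f(x)=\int_\Omega k_\sigma(|x|,|y|)f(y)\dd y$ for radial $f$. Write $T_R=\min\{1,R^2\}$.

\begin{lemma}
For $0<\sigma\le T_R$ and $\rho,\ell\in[0,R]$,
\begin{equation}\label{k}
c\sigma^{-n/2}e^{-C(\rho+\ell)^2/\sigma}\le k_\sigma(\rho,\ell)\le C\sigma^{-1/2}(\sqrt\sigma+\rho+\ell)^{1-n}e^{-c(\rho-\ell)^2/\sigma}.
\end{equation}
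\end{lemma}

\begin{proof}
The lower bound is immediate from \eqref{gauss}. For unit vectors $\xi,\xi'$ we have $|\rho\xi-\ell\xi'|^2=(\rho-\ell)^2+\rho\ell|\xi-\xi'|^2$. Averaging \eqref{gauss} over $\xi'$ gives
\[
k_\sigma(\rho,\ell)\le C\sigma^{-n/2}(1+\rho\ell/\sigma)^{-(n-1)/2}e^{-c(\rho-\ell)^2/\sigma}.
\]
Now use $1+(\rho+\ell)^2/\sigma\le4(1+\rho\ell/\sigma)(1+(\rho-\ell)^2/\sigma)$ and decrease $c$.
\end{proof}

The present value of $W$ on a sphere controls the recent past there.

\begin{lemma}\label{past}
Let $0<\rho^2<t\le T_R$, $t<\Tm$, and $I=[\rho^2/2,\rho^2]$. Then
\begin{gather}
V(\rho,t-\tau)\le V(\rho,t)+C\rho^2W(\rho,t)\quad\text{for }\tau\in I,\label{pastV}\\
\int_IW(\rho,t-\tau)\dd\tau\le C\rho^2W(\rho,t),\label{pastW}\\
\int_IM(\rho,t-\tau)\dd\tau\le C\rho^nW(\rho,t).\label{pastM}
\end{gather}
\end{lemma}

\begin{proof}
The lower bound in \eqref{k} gives \eqref{pastM}. We claim that for $\tau\in I$ and $0<\sigma\le t-\tau$,
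\begin{equation}\label{shift}
k_\sigma(\rho,\ell)\le\Big(1+C\min\Big\{\frac{\rho^2}\sigma,\frac\rho{\sqrt\sigma}\Big\}\Big)k_{\sigma+\tau}(\rho,\ell).
\end{equation}
Let $\delta\in(0,1)$. If $\sigma<\delta\rho^2$, then \eqref{k} and $(\rho+\ell)^2\le2(\rho-\ell)^2+8\rho^2$ yield
\[
k_\sigma\le C\sigma^{-1/2}\rho^{1-n}e^{-c(\rho-\ell)^2/(\delta\rho^2)},\qquad k_{\sigma+\tau}\ge c\rho^{-n}e^{-C(\rho-\ell)^2/\rho^2}.
\]
This proves \eqref{shift} for such $\sigma$ once $\delta=\delta(n)$ is fixed small. If $\sigma\ge\delta\rho^2$, then \eqref{liyau} and $\sigma\le1$ give
\[
k_\sigma\le e^\tau(1+\tau/\sigma)^{n/2}k_{\sigma+\tau}\le(1+C\rho^2/\sigma)k_{\sigma+\tau},
\]
and $\rho^2/\sigma\le C\rho/\sqrt\sigma$. So \eqref{shift} holds. With $h(\sigma)=(S_\sigma u(t-\sigma))(\rho)$ it implies
\[
V(\rho,t-\tau)\le\int_\tau^t(\sigma+C\rho^2)h(\sigma)\dd\sigma,\qquad
W(\rho,t-\tau)\le\int_\tau^t\Big(1+\frac{C\rho}{\sqrt{\sigma-\tau}}\Big)h(\sigma)\dd\sigma.
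\]
The first inequality gives \eqref{pastV}. Integrating the second over $\tau\in I$ gives \eqref{pastW}.
\end{proof}

\section{Construction of a trapping inequality}\label{s3}

For $a>0$ define
\[
H_a(M)=-2\ln(1-M/a)\quad\text{if }M<a,\qquad H_a(M)=+\infty\quad\text{if }M\ge a.
\]
Note that $H_a(M)\ge2$ implies $M\ge a/2$. Let $\alpha(t)>0$ be of class $C^1$, and regard $H=H_{\alpha(t)}(M)$ as a radial function on $\Omega$. Where $M<\alpha$, it follows from \eqref{M} and $H_\alpha''=(H_\alpha')^2/2$ that
\begin{equation}\label{H}
(\partial_t-\Delta)H=-z\Big(\frac{2(n-1)}r+v_r\Big)-\frac{z^2}2-\frac{2\alpha'}\alpha(e^{H/2}-1),
\end{equation}
where
\begin{equation}\label{z}
z:=H_r=\frac{2\omega}\alpha e^{H/2}r^{n-1}u\ge0.
\end{equation}
The function $H$ is $C^2$ at the origin as well, and \eqref{H} holds there with $z=z/r=0$.

\subsection{An exterior estimate}
Cells can move far outwards only through a region of large signal.

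\begin{lemma}\label{ext}
Let $0<r<R$, $0\le s_0<s_1\le1$, $s_1<\Tm$, $P\ge0$ and $k\ge1$. Suppose that $M(r,s_0)\ge a>0$, and that $b\le1/r$ and $V(r,t)\ge P$ for $t\in[s_0,s_1]$. Then
\[
V(\rho,t)+H_a(M(\rho,t))\ge P+k\Big(\frac\rho r-1\Big)-3n^2k^2\,\frac{t-s_0}{r^2}\quad\text{on }[r,R]\times[s_0,s_1].
\]
\end{lemma}

\begin{proof}
Let $Z$ be the left side minus the right side. Then $Z=+\infty$ for $t=s_0$ and for $\rho=R$, and $Z\ge0$ for $\rho=r$. At a negative minimum we would have $(\partial_t-\Delta)Z\le0$ and $v_r=b+k/r-z$. But $W\ge V$ by \eqref{VW}, so \eqref{H} gives there
\[
(\partial_t-\Delta)Z\ge\frac{z^2}2-\frac{2n-1+k}r\,z+\frac{3n^2k^2}{r^2}\ge\frac{z^2}2-\frac{2nk}r\,z+\frac{3n^2k^2}{r^2}>0.\qedhere
\]
\end{proof}

\subsection{A test for blowup}
Put $c_1=8(n-1)^2+3$. Below, $p$ is the level in \eqref{idea}, and $\sqrt\vartheta$ is the radius below which the singular term in \eqref{H} needs special treatment.

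\begin{proposition}\label{test}
For each $\varepsilon\in(0,1/4]$ there is $K_0=K_0(n,\varepsilon)$ with the following property. Let $0<t_0<t_1\le\min\{\varepsilon,R^2\}$, $t_1<\Tm$, $0<a\le m$, and $b\le B$ for $t\in[t_0,t_1)$, where $B\ge0$. Then there are no positive functions $p,\vartheta\in C^1([t_0,t_1))$ such that $p(t)\to\infty$ as $t\nearrow t_1$ and the following three conditions hold.
\begin{enumerate}
\item[(a)] On $[t_0,t_1)$,
\begin{gather*}
p\ge K_0,\qquad|\vartheta'|\le\tfrac12,\qquad\vartheta p'\le1/\varepsilon,\qquad(1+B^2)\vartheta\le1,\\
K_0\vartheta^{(n-4)/2}\le a,\qquad\int_{t_0}^{t_1}e^{-\varepsilon p/4}\frac{\dd t}\vartheta\le\frac1{K_0}.
\end{gather*}
\item[(b)] $V+H_a(M)\ge p$ in $\overline\Omega$ at all times $t\in[t_0,t_1)$ with $t-t_0\le\vartheta(t)$.
\item[(c)] $(1-2\varepsilon)W>p'+c_1/\vartheta$ at all points of $\overline\Omega\times[t_0,t_1)$ where $V\ge(1-\varepsilon)p$.
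\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such $p,\vartheta$ exist. We enlarge $K_0$ several times, depending only on $n$ and $\varepsilon$. Set
\[
\alpha(t)=a\exp\Big(-\Big(c_1+\frac1\varepsilon\Big)\int_{t_0}^te^{-\varepsilon p/4}\frac{\dd s}\vartheta\Big),
\]
so that $a/2\le\alpha\le a$ for large $K_0$. Define
\[
g=\ln(1+\vartheta W),\qquad H=H_{\alpha(t)}(M),\qquad Z=V+g+H-p.
\]
The function $Z$ is continuous with values in $(-\infty,\infty]$, and $Z(R,t)=+\infty$. By (b), $Z>0$ whenever $t-t_0\le\vartheta(t)$. Since $t_1<\Tm$ and $H(0,t)=0$, we have $Z(0,t)\to-\infty$ as $t\nearrow t_1$. Hence there is a first time $t$ at which $Z$ vanishes, say at $r\in[0,R)$, and $t-\vartheta(t)>t_0$. Functions without arguments are now evaluated at $(r,t)$.

\emph{Step 1: the inequality at the contact point.}
We have $(\partial_t-\Delta)Z\le0$ and $Z_r=0$, so $v_r=b-g_r-z$. By \eqref{VW} and (a),
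\begin{gather*}
(\partial_t-\Delta)V\ge(1-\varepsilon)W,\\
(\partial_t-\Delta)g=\frac{\vartheta'W+\vartheta(u-W)}{1+\vartheta W}+g_r^2\ge\frac{\vartheta u}{1+\vartheta W}+g_r^2-\frac1{2\vartheta}-1.
\end{gather*}
By \eqref{H},
\[
(\partial_t-\Delta)H=\frac{z^2}2+zg_r-bz-\frac{2(n-1)z}r+E,\qquad E:=\frac{2(c_1+1/\varepsilon)}\vartheta\,\frac{e^{H/2}-1}{e^{\varepsilon p/4}}\ge0.
\]
We add these relations and use $g_r^2+zg_r\ge-z^2/4$, $bz\le z^2/8+2B^2$ and $1+B^2\le1/\vartheta$. This gives
\begin{equation}\label{contact}
0\ge(1-\varepsilon)W-p'-\frac3\vartheta+E+J,\qquad J:=\frac{\vartheta u}{1+\vartheta W}+\frac{z^2}8-\frac{2(n-1)z}r.
\end{equation}

\emph{Step 2: the singular term.}
With $c_0=8(n-1)^2$, we claim that
\begin{equation}\label{J}
J\ge-\varepsilon W-c_0/\vartheta.
\end{equation}
If $r=0$, then $J\ge0$. If $r>0$, then $J\ge-c_0/r^2$, which proves \eqref{J} unless
\begin{equation}\label{bad}
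r^2<\vartheta\quad\text{and}\quad r^2W<c_0/\varepsilon.
\end{equation}
Assume \eqref{bad}. We first show that $H$ is bounded in terms of $n$ and $\varepsilon$.

For $s\in[t-\vartheta,t]$, condition (a) gives $\vartheta/2\le\vartheta(s)\le2\vartheta$, and hence $p-p(s)\le2/\varepsilon$. By \eqref{pastW}, there is a set $\Sigma\subset[t-r^2,t-r^2/2]$ with $|\Sigma|\ge r^2/4$ on which $W(r,s)\le CW$, so that $g(r,s)\le g+C$. By \eqref{pastV} and \eqref{bad}, also $V(r,s)\le V+C/\varepsilon$ on $\Sigma$. Since $Z(r,s)\ge0=Z$, there is $L=L(n,\varepsilon)$ such that
\[
H(r,s)\ge H-L\quad\text{for }s\in\Sigma.
\]
If $H\ge L+2$, then $M(r,s)\ge a/4$ on $\Sigma$. Then \eqref{pastM}, $r^2<\vartheta$ and (a) give $r^2W\ge car^{4-n}\ge cK_0$, which contradicts \eqref{bad} for large $K_0$. Thus $H<L+2$.

Now \eqref{z}, (a) and \eqref{bad} yield
\[
\frac zr\le\frac{4\omega e^{L/2+1}}{K_0}\,r^2u,\qquad\frac{\vartheta u}{1+\vartheta W}\ge\frac{r^2u}{1+c_0/\varepsilon}.
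\]
For large $K_0$ we get $J\ge0$, and \eqref{J} is proved.

\emph{Step 3: conclusion.}
By \eqref{contact} and \eqref{J},
\begin{equation}\label{final}
(1-2\varepsilon)W+E\le p'+\frac{c_1}\vartheta\le\frac{c_1+1/\varepsilon}\vartheta.
\end{equation}
In particular $g\le\ln(1+2c_1+2/\varepsilon)$, and (c) forces $V<(1-\varepsilon)p$. As $Z=0$ and $p\ge K_0$, we obtain $H>\varepsilon p-g\ge\varepsilon p/2+2$ for large $K_0$. Hence $e^{H/2}-1\ge e^{\varepsilon p/4}$ and $E\ge2(c_1+1/\varepsilon)/\vartheta$. This contradicts \eqref{final}.
\end{proof}

Condition (c) will be checked by means of $V\le tW$, or of the splitting
\begin{equation}\label{split}
V(t)\le\sigma_0W(t)+\int_{\min\{\sigma_0,t\}}^t\sigma S_\sigma u(t-\sigma)\dd\sigma,\qquad\sigma_0>0,
\end{equation}
which is in the spirit of Hedberg's inequality \cite{Hed}.

\section{Finite-time blowup enforced by mass concentration}\label{s4}

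In this section $\partial_rv_0,\partial_rw_0\le A$, so that $b\le A$ by \eqref{b}. We first show that concentration creates a trap.

\begin{lemma}\label{start}
There is $N=N(n)\ge4$ such that for each $P>0$ there is $\lambda_0(n,P)$ with the following property. Let $2Nr^2\le\min\{T_R,A^{-2}\}$ and $2Nr^2<\Tm$. If $M(r,s_0)\ge a:=\lambda r^{n-4}$ for some $s_0\in[0,r^2]$ and $\lambda\ge\lambda_0$, then
\[
V+H_a(M)\ge P\quad\text{on }[0,R]\times[Nr^2,2Nr^2].
\]
\end{lemma}

\begin{proof}
For a small $c_2=c_2(n)>0$ put
\[
Q=r^{2-n}\int_0^{2r^2}\!\!\int_\Omega e^{-c_2|y|^2/r^2}u(y,s)\dd y\dd s.
\]
By \eqref{k} and $(|y|-2r)^2\ge|y|^2/2-4r^2$, we can fix $c_2$ so that $V(2r,t)\le CQ$ for $t\le2r^2$.

Apply Lemma~\ref{ext} with level $0$ and $k=\sqrt\lambda\ge8$. It gives $V+H_a(M)\ge k/2$ at $\rho=2r$ for $s_0\le t\le s_0+r^2/(6n^2k)$. So either $V(2r,t)\ge k/4$ at one of these times, or $M(2r,t)\ge a/2$ at all of them. In both cases $Q\ge c\sqrt\lambda$.

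For $t\in[Nr^2,2Nr^2]$ and $s\in[0,2r^2]$ we have $Nr^2/2\le t-s\le2Nr^2$. If $N=N(n)$ is large, the lower bound in \eqref{k} therefore gives
\[
V(\rho,t)\ge ce^{-c_2\rho^2/r^2}Q\ge ce^{-c_2\rho^2/r^2}\sqrt\lambda.
\]
Let $L=P+1+6n^2N$. For $\rho\le Lr$ the last expression exceeds $P$ when $\lambda$ is large. For $\rho\ge Lr$ the assertion follows from Lemma~\ref{ext} with $k=1$.
\end{proof}

If the solution survives, the trap must be accompanied by a much stronger concentration at a larger scale. To express this, let $\theta=1-\frac1{2n}$ and
\[
\mu(t)=t^{2-n/2}\sup_{0\le s\le t}\int_\Omega\Big(1+\frac{|y|}{\sqrt t}\Big)^{1-n}u(y,s)\dd y.
\]
Fix $\varepsilon=\varepsilon(n)\in(0,1/4]$ so small that
\begin{equation}\label{eps}
(1-2\varepsilon)(1-\varepsilon)>(1+c_1\varepsilon)(\theta+\varepsilon),
\end{equation}
and put $T_0=\min\{\varepsilon,R^2,(1+A^2)^{-1}\}$.

\begin{lemma}\label{transfer}
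There are $\lambda_1,c_3>0$, depending only on $n$, with the following property. Suppose that $M(r,s_0)\ge\lambda r^{n-4}$ for some $s_0\in[0,r^2]$ and $\lambda\ge\lambda_1$. If $4Nr^2\le t_1\le\min\{T_0,\lambda^2r^2\}$ and $t_1<\Tm$, then
\[
\mu(t_1)\ge c_3(t_1/r^2)^\theta.
\]
\end{lemma}

\begin{proof}
Suppose that $\mu(t_1)<c_3(t_1/r^2)^\theta$. We verify the conditions of Proposition~\ref{test} for $a=\lambda r^{n-4}$, $B=A$, $t_0=Nr^2$ and
\[
p(t)=P\Big(\frac t{t_0}\Big)^\theta\Big(1-\frac t{t_1}\Big)^{-n/2},\qquad\vartheta=\frac1{\varepsilon p'}.
\]
We choose first $P$ large, and then $\lambda_1$ large and $c_3$ small, all depending only on $n$.

(a) Write $\chi=p'/p=\theta/t+n/(2(t_1-t))$. Then $|\chi'|\le2\chi^2$, so $|p''|\le3(p')^2/p$ and $|\vartheta'|\le3/(\varepsilon P)$. Also
\[
\int_{t_0}^{t_1}e^{-\varepsilon p/4}\frac{\dd t}\vartheta\le4e^{-\varepsilon P/4},\qquad\vartheta\le\frac t{\varepsilon\theta p}\le\frac t2\Big(\frac{t_0}t\Big)^\theta
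\]
for large $P$. In particular $\vartheta\le t/2\le T_0$, and $\vartheta\le t_0(t_1/t_0)^{1-\theta}\le Nr^2\lambda^{1/n}$. Thus $\vartheta^{(n-4)/2}\le N^{n/2}\lambda^{-1/2}a$, and (a) follows.

(b) If $t-t_0\le\vartheta(t)$, then $t\le2t_0\le t_1/2$, so $p(t)\le2^{1+n/2}P$. Hence (b) follows from Lemma~\ref{start} if $\lambda_1\ge\lambda_0(n,2^{1+n/2}P)$.

(c) We have to show that $(1-2\varepsilon)W>(1+c_1\varepsilon)p'$ where $V\ge(1-\varepsilon)p$. If $t\le\varepsilon t_1/n$, then $\chi\le(\theta+\varepsilon)/t$, so
\[
W\ge\frac Vt\ge\frac{1-\varepsilon}{\theta+\varepsilon}\,p',
\]
and \eqref{eps} applies. If $t>\varepsilon t_1/n$, then $\sigma_0:=1/(4\chi)\ge c(t_1-t)$ and $p\ge c(t_1/r^2)^\theta(1-t/t_1)^{-n/2}$. By \eqref{k},
\[
S_\sigma u(t-\sigma)\le C\sigma^{-n/2}t_1^{n/2-2}\mu(t_1)\quad\text{for }0<\sigma\le t.
\]
For small $c_3$, \eqref{split} therefore yields
\[
V\le\sigma_0W+C\mu(t_1)(t_1/\sigma_0)^{n/2-1}\le\sigma_0W+p/4.
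\]
So $V\ge(1-\varepsilon)p$ implies $W\ge p/(2\sigma_0)=2p'$. This suffices, since \eqref{eps} gives $2(1-2\varepsilon)>1+c_1\varepsilon$.

We have reached a contradiction with Proposition~\ref{test}.
\end{proof}

It remains to choose an extremal scale, as in the point-selection arguments used for universal bounds; compare \cite{PQS}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\Lambda\ge\max\{\lambda_1,2\sqrt N\}$, to be enlarged once. Let $0<T\le T_0$ with $T<\Tm$. Consider the set of all $\ell\ge r_0$ such that
\[
M(\ell,s)\ge\Lambda(\ell/r_0)^{1/2}\ell^{n-4}\quad\text{for some }s\in[0,\min\{\ell^2,T\}].
\]
It contains $r_0$ by \eqref{crit}, it is closed, and it is bounded because $M\le m$. Let $r$ be its maximum and put $\lambda=\Lambda(r/r_0)^{1/2}$.

We claim that $T<\lambda^2r^2$. Otherwise Lemma~\ref{transfer} applies with $t_1=\lambda^2r^2$ and gives $\mu(t_1)\ge c_3\lambda^{2\theta}\ge c_3\lambda^{7/4}$. On the other hand, for $\ell_j=2^j\sqrt{t_1}=2^j\lambda r$, $j\ge0$, the maximality of $r$ shows that
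\[
M(\ell_j,s)\le2^{j/2}\lambda^{3/2}\ell_j^{n-4}\quad\text{for all }s\le t_1.
\]
A dyadic decomposition then gives
\[
\mu(t_1)\le C\lambda^{3/2}\sum_{j\ge0}2^{j(1-n)}2^{j/2}2^{j(n-4)}\le C\lambda^{3/2}.
\]
This is impossible if $\Lambda=\Lambda(n)$ is large, which proves the claim.

From here on, constants may depend on $\tilde m$. Either $T<4Nr^2$, or Lemma~\ref{transfer} applies with $t_1=T$ and gives $c_3(T/r^2)^\theta\le\tilde mT^{2-n/2}$. As $\theta\ge1/2$ and $T\le1$, in both cases $T^{n-3}\le Cr^2$. Moreover $\lambda r^{n-4}\le\tilde m$ means that $r^{2n-7}\le Cr_0$. Therefore $T\le C_*r_0^\gamma$.

Choose $r_*<R$ with $C_*r_*^\gamma<T_0$. Since $T\in(0,T_0]\cap(0,\Tm)$ was arbitrary, $\Tm\le C_*r_0^\gamma$.
\end{proof}

\section{Finite-time blowup enforced by low initial energy}\label{s5}

In this section we assume
\begin{equation}\label{ass}
n\ge5,\qquad m\le\tilde m,\qquad\int_\Omega(v_0+w_0)\le A,\qquad T\le\min\{1/8,R^2\},\qquad T<\Tm.
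\end{equation}
Constants, and the meaning of ``small $\rho$'', may depend on $n,R,\tilde m,A,T$ and on a parameter $\eta>0$. The smoothing estimates for the Neumann semigroup \cite[Lemma~1.3]{W10} provide $B$ such that
\begin{equation}\label{B}
\|S_t(v_0+tw_0)\|_{L^\infty}+\|b(\cdot,t)\|_{L^\infty}\le B\quad\text{for }t\in[T/4,T].
\end{equation}
We shall bound $\int_\Omega uv$ at one time. First we limit the depth of a signal well which contains mass.

\begin{lemma}\label{well}
Let $\eta>0$. For all small $\rho$, all $t_0\in[T/4,T/2]$ and $0<a\le M(\rho,t_0)$,
\[
\min_{[0,\rho]\times[t_0,t_0+\rho^2]}V<2P,\qquad P:=\rho^{-\eta}a^{-2/(n-2)}.
\]
\end{lemma}

\begin{proof}
Suppose not. Note that $P\ge c\rho^{-\eta}$. With a large constant $D$, fixed below independently of $\rho$, put $\tau=DP^{-2/(n-4)}$ and $t_1=t_0+\tau$. Then $t_1<T$ for small $\rho$. We apply Proposition~\ref{test} with $\varepsilon=1/8$ and
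\[
p_1=P\Big(\frac\tau{t_1-t}\Big)^{n/2},\qquad p=p_1-4c_1\ln\Big(1+\frac{t-t_0}{\rho^2}\Big),\qquad\frac1\vartheta=p_1'+\frac4{\rho^2+t-t_0}.
\]
For small $\rho$ we have $p_1/2\le p\le p_1$. Moreover,
\begin{equation}\label{cancel}
p'+c_1/\vartheta=(1+c_1)p_1'.
\end{equation}

(a) Clearly $\vartheta p'\le1$, and $|\vartheta'|\le p_1''/(p_1')^2+1/4\le2/P+1/4$. Next, $\vartheta\le1/p_1'\le\tau/P$, so
\[
\vartheta^{(n-4)/2}\le D^{(n-4)/2}P^{-(n-2)/2}=D^{(n-4)/2}\rho^{\eta(n-2)/2}a.
\]
Finally,
\[
\int_{t_0}^{t_1}e^{-\varepsilon p/4}\frac{\dd t}\vartheta\le\big(64+4\ln(1+\rho^{-2})\big)e^{-P/64}.
\]
Thus (a) holds for small $\rho$.

(b) If $t-t_0\le\vartheta(t)$, then $t-t_0\le\min\{\rho^2,\tau/P\}$. Hence $p\le P(1-1/P)^{-n/2}\le2P-3n^2$ for small $\rho$. At such times $V\ge2P$ on $[0,\rho]$ by assumption. On $[\rho,R]$, Lemma~\ref{ext} with $r=\rho$ and $k=1$ gives $V+H_a(M)\ge2P-3n^2$.

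(c) Take $\sigma_0=(t_1-t)/(4n(1+c_1))$ in \eqref{split}. Since $S_\sigma u\le C\sigma^{-n/2}$, we can fix $D$ so that
\[
V\le\sigma_0W+C(t_1-t)^{2-n/2}\le\sigma_0W+CD^{2-n/2}p_1\le\sigma_0W+p_1/8.
\]
Where $V\ge7p/8\ge7p_1/16$, this gives $W\ge p_1/(4\sigma_0)=2(1+c_1)p_1'$. In view of \eqref{cancel}, (c) holds, and we have a contradiction.
\end{proof}

Mass which returns to a small ball too often would create such a well. Put
\[
\beta=\frac{(n-2)(n-4)}n,\qquad\kappa=\frac{2(n-1)}{(n-2)^2}\in(0,1).
\]

\begin{lemma}\label{rare}
Let $\eta>0$. For all small $\rho$ and all $a>0$, the set
\[
\Sigma=\{t\in[T/4,T/2]:M(\rho,t)\ge a\}
\]
satisfies $|\Sigma|\le C\rho^{-\eta}(\rho^\beta/a)^\kappa$.
\end{lemma}

\begin{proof}
We may assume $a\le\tilde m$. Let $\delta\ge\rho^2$, and let $I$ be a closed interval of length $\delta$ with $|\Sigma\cap I|>2\rho^2$. Put $t_0=\max(\Sigma\cap I)$. The part of $\Sigma\cap I$ before $t_0-\rho^2$ has measure at least $\rho^2$. Hence \eqref{k} gives
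\[
V\ge c_4a\rho^2\delta^{1-n/2}\quad\text{on }[0,\rho]\times[t_0,t_0+\rho^2],
\]
with $c_4=c_4(n)>0$.

Now define $\delta$ by $c_4a\rho^2\delta^{1-n/2}=2\rho^{-\eta}a^{-2/(n-2)}$. Then $\delta\le1$ for small $\rho$. If $\delta\ge\rho^2$, Lemma~\ref{well} excludes any interval $I$ as above. Covering $[T/4,T/2]$ by at most $2/\delta$ intervals, we obtain
\[
|\Sigma|\le\frac{4\rho^2}\delta=C\rho^{-2\eta/(n-2)}\Big(\frac{\rho^\beta}a\Big)^{2n/(n-2)^2}.
\]
If $\delta<\rho^2$, this bound is trivial. The lemma follows because $|\Sigma|\le1$ and $\kappa<2n/(n-2)^2$.
\end{proof}

\begin{proposition}\label{uv}
Under \eqref{ass} there is $t\in(0,T)$ with $\int_\Omega u(\cdot,t)v(\cdot,t)\le C(n,R,\tilde m,A,T)$.
\end{proposition}

\begin{proof}
We have $\beta\kappa<n-4$ and
\[
\nu:=\beta+\beta\kappa-(n-4)=\frac{2(n-4)}{n(n-2)}>0.
\]
Fix $\eta\in(0,\beta\kappa)$ with $2\eta+2\eta/\kappa<\nu$. Integrating Lemma~\ref{rare} over $a\in(0,\tilde m)$ gives
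\begin{equation}\label{avM}
\int_{T/4}^{T/2}M(\ell,t)\dd t\le C\ell^{\beta\kappa-\eta}
\end{equation}
for small $\ell$. Since $M\le\tilde m$, this extends to all $\ell>0$.

Let $V^*(\rho,t)=\sup_{|x|\ge\rho}V(x,t)$. We use \eqref{k} together with
\[
\int_0^\infty\sigma^{1/2}(\sqrt\sigma+d)^{1-n}\dd\sigma=Cd^{4-n}.
\]
First, $V^*(\rho,t)\le C\rho^{4-n}$ for $t\le T$. Second, the values $\sigma\ge T/8$ contribute at most $C$ to $V$. So for small $\rho$, by Fubini's theorem and \eqref{avM},
\begin{align*}
\int_{3T/8}^{T/2}V^*(\rho,t)\dd t&\le C+C\int_{T/4}^{T/2}\!\!\int_\Omega(\rho+|y|)^{4-n}u\dd y\dd t\\
&\le C+C\int_0^\infty(\rho+\ell)^{3-n}\ell^{\beta\kappa-\eta}\dd\ell\le C\rho^{\beta\kappa+4-n-\eta}.
\end{align*}

Let $\rho_j=2^{-j}$. By Lemma~\ref{rare} and Chebyshev's inequality, for large $j$ the two bounds
\[
M(\rho_j,t)\le\rho_j^{\beta-2\eta/\kappa},\qquad V^*(\rho_{j+1},t)\le\rho_j^{\beta\kappa+4-n-2\eta}
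\]
hold for all $t\in[3T/8,T/2]$ outside a set of measure at most $C\rho_j^\eta$. Fix $j_0$ so large that these measures, summed over $j\ge j_0$, total less than $T/8$. At a time $t$ outside all the exceptional sets, \eqref{B} yields
\[
\int_\Omega uv\le\tilde mB+\tilde mV^*(\rho_{j_0},t)+\sum_{j\ge j_0}\rho_j^{\nu-2\eta-2\eta/\kappa}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For (ii) we may assume $T\le\min\{1/8,R^2\}$. If $\Tm>T$, then at the time $t$ given by Proposition~\ref{uv},
\[
\mathcal F(u_0,v_0,w_0)\ge\mathcal F(u,v,w)(t)\ge-|\Omega|/e-C=:-K.
\]
For (i), suppose that $\Tm=\infty$. Integrating the signal equations shows that $\int_\Omega w$ and $\int_\Omega v$ tend to $m$ as $t\to\infty$. So (ii) applies, with $A=2\tilde m+1$ and $T=1$, to the solution restarted at a late time. Since $\mathcal F$ is nonincreasing, $\mathcal F(u_0,v_0,w_0)\ge-K(n,R,\tilde m,2\tilde m+1,1)$.
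\end{proof}

\section{Initial data with small and large concentration}\label{s6}

Part (i) of Theorem~\ref{thm3} uses comparison with powers of $r$, as in the elliptic cases \cite{BKP,Soga}. The one-sided bound \eqref{liyau} replaces the elliptic equation.

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Here $b=0$. By \eqref{liyau}, $\Delta V\ge-\frac n2W$. With $Y(r,t)=\int_{B_r}W(\cdot,t)$, this gives
\begin{equation}\label{Y}
\omega r^{n-1}v_r\ge-\frac n2Y.
\end{equation}
Moreover,
\[
Y_t=Y_{rr}-\frac{n-1}rY_r-Y+M,\qquad Y(r,0)=Y(0,t)=0,\qquad Y(R,t)\le m.
\]
For $0\le j\le n-1/2$,
\[
\Big(-\partial_{rr}+\Big(\frac{n-1}r+v_r\Big)\partial_r\Big)r^j=j(n-j+rv_r)r^{j-2}.
\]
So $r^j$ is a supersolution of \eqref{M} as long as $rv_r\ge-1/2$, a condition which holds for small times.

Take $\lambda_*=\omega/(2n(1+R^{-2}))$. While $rv_r\ge-1/2$, comparison gives first $M\le\lambda_*r^{n-4}$ and then $Y\le\lambda_*(1+R^{-2})r^{n-2}$. By \eqref{Y}, it follows that $rv_r\ge-1/4$. By continuity these bounds hold on all of $[0,\Tm)$.

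Comparison with $j=n-1/2$ now gives $M\le Cr^{n-1/2}$, where $C$ depends on the data. Hence $\int_\Omega|y|^{1-n}u\dd y\le C$. By \eqref{k} and the semigroup property, $S_\sigma u\le C(1+\sigma^{-1/2})e^{-\sigma}$ for all $\sigma>0$, so $w$ is bounded. The semigroup estimates \cite[Lemma~1.3]{W10} then bound $\nabla v$, and the standard Moser iteration bounds $u$. Thus the solution is global and bounded.

(ii) Let $\phi\in C_0^\infty(B_1)$ be radial and nonnegative with $\int\phi=1$. For small $\eta$ put $m_\eta=\Lambda\eta^{n-4}<m$ and
\[
u_\eta=\Big(1-\frac{m_\eta}m\Big)u_0+m_\eta\eta^{-n}\phi\Big(\frac x\eta\Big).
\]
Then $\int_\Omega u_\eta=m$ and $\|u_\eta-u_0\|_{L^q}\le C(\eta^{n-4}+\eta^{n/q-4})$, which tends to zero for $q<n/4$. Also $\int_{B_\eta}u_\eta\ge\Lambda\eta^{n-4}$. Theorem~\ref{thm1}, with $A=1+\|\nabla v_0\|_{L^\infty}+\|\nabla w_0\|_{L^\infty}$, gives $\Tm(u_\eta,v_0,w_0)\le C_*\eta^\gamma$.

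Finally, $\int_{B_r}f\le Cr^{n-4}\|f\|_{L^{n/4}}$ by H\"older's inequality. By (i), for constant $v_0,w_0$ all admissible cell densities in a small ball of $L^{n/4}(\Omega)$ about zero give global solutions. So the statement fails for $q=n/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} P. Biler, G. Karch and D. Pilarczyk, Global radial solutions in classical Keller--Segel model of chemotaxis, arXiv:1807.02628.

\bibitem{BKZ} P. Biler, G. Karch and J. Zienkiewicz, Optimal criteria for blowup of radial and $N$-symmetric solutions of chemotaxis systems, \emph{Nonlinearity} 28 (2015), 4369--4387.

\bibitem{FS17} K. Fujie and T. Senba, Application of an Adams type inequality to a two-chemical substances chemotaxis system, \emph{J. Differential Equations} 263 (2017), 88--148.

\bibitem{FS19} K. Fujie and T. Senba, Blowup of solutions to a two-chemical substances chemotaxis system in the critical dimension, \emph{J. Differential Equations} 266 (2019), 942--976.

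\bibitem{Hed} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, \emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{LZ} K. Lin and W. Zhang, Finite-time blow-up criterion for the fully parabolic Keller--Segel system in higher dimension, arXiv:2612.01090.

\bibitem{MLL} X. Mao, M. Liu and Y. Li, Finite-time blowup in a fully parabolic chemotaxis model involving indirect signal production, arXiv:2503.12439.

\bibitem{MLL25} X. Mao, M. Liu and Y. Li, Critical mass for finite-time chemotactic collapse in the critical dimension via comparison, arXiv:2505.14278.

\bibitem{MLL26} X. Mao, M. Liu and Y. Li, Logarithmic energy--dissipation estimates for radial chemotaxis systems in critical dimensions, arXiv:2611.37285.

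\bibitem{Miz} N. Mizoguchi, Criterion on initial energy for finite-time blowup in parabolic-parabolic Keller--Segel system, \emph{SIAM J. Math. Anal.} 52 (2020), 5840--5864.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007), 555--579.

\bibitem{Soga} Y. Soga, A sharp criterion and complete classification of global-in-time solutions and finite time blow-up of solutions to a chemotaxis system in supercritical dimensions, arXiv:2601.15990.

\bibitem{TW} Y. Tao and M. Winkler, A switch in dimension dependence of critical blow-up exponents in a Keller--Segel system involving indirect signal production, arXiv:2411.06475.

\bibitem{W10} M. Winkler, Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model, \emph{J. Differential Equations} 248 (2010), 2889--2905.

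\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, \emph{J. Math. Pures Appl.} 100 (2013), 748--767.

\end{thebibliography}

\end{document}
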